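\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\Hom}{\mathcal{H}}
\newcommand{\spn}{\mathrm{span}}

\begin{document}
\title{Polynomial Lower Bounds for Off-Diagonal\\ Vector Space Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vector space Ramsey number $R_q(s,t)$ is the least $n$ such that every red-blue coloring of the one-dimensional subspaces of $\Fq^n$ has a red subspace of dimension $s$ or a blue subspace of dimension $t$. For fixed $q$ and $s$, the known lower bounds were linear in $t$. We prove that
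\[R_q(s,t)=\Omega\big(t^{(s-1)(q-1)}\big).\]
Thus the growth is at least quadratic whenever $(q,s)\neq(2,2)$, and no polynomial upper bound can have an exponent independent of $s$ or of $q$. Over $\F_2$ we obtain the exponent $s-1$, which is the exponent of the corresponding graph Ramsey number. Our red set has a stronger property: although it contains no subspace of dimension $s$, it contains one of dimension $s-1$ inside every subspace of dimension $t$. Its points are chosen by a vote among random forms of low degree.

We also treat other ranges of the parameters. When $s=\alpha t$ with $0<\alpha<1$, we improve on independent random colorings by an exponential factor. When two-dimensional subspaces are colored, we show that the off-diagonal numbers grow at least exponentially.
\end{abstract}

\section{Introduction}
Ramsey's theorem has an analogue in which finite sets are replaced by vector spaces over a finite field. A special case of the theorem of Graham, Leeb and Rothschild \cite{GLR} says that every coloring of the points of a large enough projective space has a monochromatic subspace of any prescribed dimension. The quantitative side of this theorem is far less developed than that of graph Ramsey theory. Our subject is the off-diagonal case, in which one color must avoid small subspaces and the other must avoid large ones.

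We begin with the formal definition. A \emph{point} of $\Fq^n$ is a one-dimensional subspace.

\begin{define}
The \emph{vector space Ramsey number} $R_q(t_1,\ldots,t_r)$ is the least $n$ with the following property. For every coloring of the points of $\Fq^n$ with colors $1,\ldots,r$, there are a color $i$ and a $t_i$-dimensional subspace all of whose points have color $i$. In $R_q(s,t)$ we call the first color red and the second blue.
\end{define}

\begin{remark}
All subspaces in this paper are linear, and all dimensions are vector space dimensions. We write $j$-space for a subspace of dimension $j$. A set of points \emph{contains} a subspace if it contains every point of that subspace.
\end{remark}

A lower bound on $R_q(s,t)$ is therefore a set of points that contains no $s$-space and meets every $t$-space. Two simple constructions show what the difficulty is.

\paragraph{Complements of subspaces}
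Color a subspace of codimension $s-1$ blue and everything else red. There is no red $s$-space, for an exact algebraic reason. However, the blue set is as structured as it can be, and we obtain only $R_q(s,t)\geq s+t-1$.

\paragraph{Independent colorings}
Color each point red independently with a small probability. Now the blue set has no structure. But the probability must be at least about $q^{-t}$ if every $t$-space is to be met, and at this density red $s$-spaces appear once $n$ is a large multiple of $tq^{s-1}$. For fixed $q$ and $s$ the bound is again linear in $t$.

\medskip\noindent
We will keep an exact reason for the absence of red subspaces, while making the blue set random enough for a union bound.

\subsection{Related work}
Most earlier work on the off-diagonal numbers concerns upper bounds. Nelson and Nomoto \cite{NN} met $R_2(2,t)$ in their study of claw-free binary matroids and proved $R_2(2,t)\leq(t+1)2^t$. Frederickson and Yepremyan \cite{FY} lowered the base of the exponential and gave an exponential bound for $R_3(2,t)$. Hunter and Pohoata \cite{HP} proved $R_2(2,t)=O(t^7)$. They conjectured that $R_2(s,t)$ is polynomial in $t$ for every fixed $s$, and raised the question for other fields. Both \cite{FY} and \cite{HP} point out that the available lower bounds come from the basic probabilistic argument. We know of no superlinear lower bound in the literature for any fixed $q$ and $s$.

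For many colors, Bishnoi, Cames van Batenburg and Ravi \cite{BCR} and F\"uhrer and Taranchuk \cite{FT} gave lower bounds that, for fixed $q$, are linear in the number of colors. The second paper uses explicit polynomials with restricted behavior on lines. Bishnoi and Kucheriya \cite{BK} gave upper bounds over $\F_2$. For comparison, the graph Ramsey number $r(s,t)$ is $t^{s-1+o(1)}$ for fixed $s$, by the bound of Erd\H{o}s and Szekeres \cite{ES} and the recent construction of Brada\v{c} \cite{Bra}.

Several of our ingredients have appeared in other settings. Our algebraic obstruction is the identity behind the Chevalley--Warning theorem. Its binary quadratic case occurs in the even-plane matroids of Bonamy, Kardo\v{s}, Kelly, Nelson and Postle \cite{BKKNP}, which contain no Fano plane and have unbounded critical number. Cohen and Tal \cite{CT} studied the largest affine subspace on which a polynomial of low degree is constant, including the case of a random polynomial. The fact that a large set imposes many independent conditions on polynomials, and its use for tail bounds, are due to Keevash and Sudakov \cite{KS} and to Ben-Eliezer, Hod and Lovett \cite{BHL}. We prove a version for tuples of vectors. Finally, our vote is modeled on the Hamming ball around the all-ones vector, a familiar set with no short odd relations; see K\v{r}\'{\i}\v{z} \cite{Kriz}.

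\subsection{Our results}
Throughout, $q$ is a power of a prime $p$. Our main theorem constructs a set that contains no $s$-space, but comes as close to containing one as it can inside every $t$-space. It is a vector space counterpart of the graphs of Erd\H{o}s and Rogers \cite{ER}.

\begin{THM}\label{THM:main}
For every $q$ and every $s\geq2$ there is $c=c(q,s)>0$ such that the following holds for all $t\geq s$ and all $n\leq c\,t^{(s-1)(q-1)}$. There is a set $\Red$ of points of $\Fq^n$ that contains no $s$-space, such that every $t$-space of $\Fq^n$ has an $(s-1)$-dimensional subspace contained in $\Red$.
\end{THM}

Coloring $\Red$ red gives our bound on Ramsey numbers.

\begin{COR}[Two colors]\label{COR:two}
For all $t\geq s\geq 2$ we have $R_q(s,t)\geq c(q,s)\,t^{(s-1)(q-1)}$. In particular, $R_2(s,t)=\Omega_s(t^{s-1})$ and $R_q(2,t)=\Omega_q(t^{q-1})$.
\end{COR}

This shows that $R_q(s,t)$ is superlinear in $t$ for every pair $(q,s)$ other than $(2,2)$. It also shows that the exponent in the conjecture of Hunter and Pohoata must be at least $s-1$. We do not determine the true exponent, and for $(q,s)=(2,2)$ our bound is only linear.

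Each further color that avoids $s$-spaces contributes the same amount again. For $q=s=2$, compare the upper bound $O(r(t+\log r)^7)$ of \cite{HP}.

\begin{COR}[More colors]\label{COR:multi}
For all $t\geq s\geq2$ and $r\geq1$,
\[R_q(\underbrace{s,\ldots,s}_{r},t)\geq c(q,s)\,r\,t^{(s-1)(q-1)}.\]
\end{COR}

Next we let $s$ or $q$ grow. Let $M_q(N,d)$ be the number of vectors in $\{0,1,\ldots,q-1\}^N$ whose entries sum to at most $d$. The following bound loses a factor of $t$ when $q$ and $s$ are fixed, but it has no hidden constants.

\begin{THM}[Uniform bound]\label{THM:uniform}
For all $q$ and all $t\geq s\geq2$,
\[R_q(s,t)\geq\frac{M_q\big(t-1,(s-1)(q-1)\big)}{p\,t\ln q}.\]
\end{THM}

For example, if $0<\alpha\leq1/2$ is fixed, then $R_2(\lceil\alpha t\rceil,t)\geq2^{(H(\alpha)-o(1))t}$, where $H$ is the binary entropy function. If $1/2\leq\alpha<1$, the bound is $2^{(1-o(1))t}$. In both cases the first moment calculation for independent colorings gives only $2^{(\alpha+o(1))t}$. See Section~\ref{sec:uniform} for other consequences.

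Finally, the theorem of Graham, Leeb and Rothschild also applies to colorings of $2$-spaces. Let $R^{(2)}_q(s,t)$ be the least $n$ such that every red-blue coloring of the $2$-spaces of $\Fq^n$ has an $s$-space whose $2$-spaces are all red, or a $t$-space whose $2$-spaces are all blue. In contrast with edge colorings of graphs, no polynomial upper bound is possible here.

\begin{THM}[Colorings of $2$-spaces]\label{THM:lines}
For all $q$ and all $t\geq3$,
\[R^{(2)}_q(3,t)\geq\frac{q^{t-2}}{(q+1)\,t\ln q}.\]
\end{THM}

\subsection{Techniques and Proof Overview}
We outline the proof of Theorem~\ref{THM:main}. Put $d=(s-1)(q-1)$, and suppose for simplicity that $q$ is prime. There are at most $q^{nt}$ subspaces of dimension $t$. To reach $n=\Omega(t^d)$, we need a random coloring that fails on a fixed $t$-space with probability $\exp(-\Omega(t^{d+1}))$.

\paragraph{Step 1: A single form.}
A form $f$ of degree $d$ takes a well-defined value at each point. Say that $f$ accepts a point if this value is $1$. The sum of $f$ over the vectors of an $s$-space is zero, so $f$ cannot accept all the points of an $s$-space. On a $t$-space, a random form has $\Theta(t^d)$ independent values, so it accepts some point except with probability $\exp(-\Omega(t^d))$. This gives the exponent $d-1$, and it is the proof of Theorem~\ref{THM:uniform}.

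\paragraph{Step 2: Letting many forms vote.}
To gain another factor of $t$ we use $m=\Theta(t)$ forms. The union of their accepted sets contains $s$-spaces. The intersection is too fragile, since it misses any subspace on which one form vanishes. We therefore take the points accepted by \emph{almost all} of the forms. The obstruction survives, by the pigeonhole principle.

\paragraph{Step 3: Keeping a large set of candidates.}
Fix a $t$-space and regard all of its $(s-1)$-tuples of vectors as candidates. We reveal the forms one at a time. If the new form accepts the whole span of a constant fraction of the candidates, we keep only those candidates. Otherwise we skip the form. There are exponentially many candidates at the start, so we can afford $\Theta(t)$ rounds. The main lemma says that for \emph{any} large set of candidates, a form is skipped with probability $\exp(-\Omega(t^d))$. A survivor fails to span a red subspace only if a constant fraction of the forms were skipped, and this has probability $\exp(-\Omega(t^{d+1}))$.

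\subsection{Organization}
Section~\ref{sec:defn} fixes notation and records the algebraic obstruction. Section~\ref{sec:main} proves Theorem~\ref{THM:main} and its corollaries. Sections~\ref{sec:uniform} and~\ref{sec:lines} prove Theorems~\ref{THM:uniform} and~\ref{THM:lines}. Appendix~\ref{app:limit} shows that our analysis of the main construction is tight up to a constant factor.

\section{Definitions}\label{sec:defn}
The \emph{density} of a subset of a finite set is the proportion of elements that it contains. We write $\Tr:\Fq\to\Fp$ for the trace, which is $\Fp$-linear and surjective.

\subsection{Subspaces and tuples}
Given $q$ and $s\geq 2$, we put
\[k=s-1,\qquad d=k(q-1),\qquad \theta=\frac{q^s-1}{q-1}.\]
Thus $\theta$ is the number of points of an $s$-space. Fix a set $\Pi\subseteq\Fq^k$ consisting of one nonzero vector from each point of $\Fq^k$, and put $\rho=p^{-|\Pi|}$. For $\pi\in\Pi$ and a tuple of vectors $w=(w_1,\ldots,w_k)$, write
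\[\pi\cdot w=\pi_1w_1+\cdots+\pi_kw_k.\]
We will use repeatedly that $\Fq^n$ has at most $q^{nt}$ subspaces of dimension $t$.

\subsection{Forms}
Let $\Hom_n$ be the vector space of homogeneous polynomials of degree $d$ in $n$ variables over $\Fq$. A \emph{random form} is a uniformly random element of $\Hom_n$. If we identify a $t$-space of $\Fq^n$ with $\Fq^t$ by choosing a basis, then restriction is a surjective linear map $\Hom_n\to\Hom_t$. Hence the restriction of a random form is a random form.

Since $d$ is a positive multiple of $q-1$, every $f\in\Hom_n$ satisfies $f(0)=0$ and $f(ax)=f(x)$ for all $a\in\Fq^*$.

\begin{define}[Acceptance]
A form $f$ \emph{accepts} the point spanned by $x\neq0$ if $\Tr f(x)=1$, and \emph{rejects} it otherwise. It accepts a $k$-tuple $w$ if $\Tr f(\pi\cdot w)=1$ for all $\pi\in\Pi$.
\end{define}

If $f$ accepts $w$, then no $\pi\cdot w$ is zero. So $w$ spans a $k$-space, and $f$ accepts every point of this $k$-space.

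\begin{lem}\label{lem:obstruction}
Every $f\in\Hom_n$ rejects at least one point of every $s$-space.
\end{lem}
\begin{proof}
Identify the $s$-space with $\Fq^s$. Since $d<s(q-1)$, every monomial of degree $d$ in $s$ variables has an exponent $j<q-1$. For such $j$ we have $\sum_{a\in\Fq}a^j=0$, with the convention $0^0=1$. Hence $\sum_{x\in\Fq^s}\Tr f(x)=0$. If every point were accepted, this sum would be $q^s-1=-1$ in $\Fp$.
\end{proof}

\subsection{Probability}
The values of linearly independent linear functionals at a random form are independent and uniform in $\Fq$. Their traces are then independent and uniform in $\Fp$. We also use the following standard inequality.

\begin{thm}[Hoeffding \cite{Hoe}]\label{thm:hoeffding}
Let $Z_1,\ldots,Z_D$ be independent random variables in $[-1,1]$ with mean zero. Then $\big|\frac1D\sum_iZ_i\big|>\varepsilon$ with probability at most $2\exp(-\varepsilon^2D/2)$.
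\end{thm}

\section{Colorings for fixed $q$ and $s$}\label{sec:main}
In this section, constants and the phrase ``$t$ large'' depend only on $q$ and $s$.

\subsection{The coloring}
\begin{define}[Voting set]\label{dfn:vote}
The \emph{voting set} of $f_1,\ldots,f_m\in\Hom_n$ is the set of points that are rejected by $f_i$ for fewer than $m/\theta$ indices $i$.
\end{define}

Theorem~\ref{THM:main} is a consequence of the following statement about a single $t$-space.

\begin{thm}\label{thm:vote}
There are constants $\beta,\gamma,t_0>0$ such that the following holds for all $t\geq t_0$ and all $n$. Let $\Red$ be the voting set of $m=\lfloor\beta t\rfloor$ independent random forms in $\Hom_n$. Then
\begin{itemize}
\item $\Red$ never contains an $s$-space;
\item for each $t$-space $V$, the probability that $\Red$ contains no $k$-dimensional subspace of $V$ is at most $\exp(-\gamma t^{d+1})$.
\end{itemize}
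\end{thm}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Take $c=\min\{\gamma/(2\ln q),\,t_0^{-d}\}$. If $t<t_0$ then $ct^d<1$ and there is nothing to prove. Otherwise, for $n\leq ct^d$, the probability that some $t$-space has no $k$-dimensional subspace contained in $\Red$ is at most
\[q^{nt}\exp(-\gamma t^{d+1})\leq\exp(-\gamma t^{d+1}/2)<1.\qedhere\]
\end{proof}

We derive Theorem~\ref{thm:vote} from the next lemma, which is proved in Section~\ref{sub:lemma}.

\begin{lem}\label{lem:accept}
There is a constant $\gamma_0>0$ such that the following holds for $t$ large. Let $S\subseteq(\Fq^t)^k$ have density at least $q^{-t/(4d)}$. Then, with probability at least $1-\exp(-\gamma_0t^d)$, a random form in $\Hom_t$ accepts at least $\rho|S|/2$ tuples of $S$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:vote}]
Let $\beta=1/\big(4d\log_q(2/\rho)\big)$, so that
\begin{equation}\label{eq:m}
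(\rho/2)^m\geq q^{-t/(4d)}.
\end{equation}
We take $t$ large, and in particular $m\geq1$.

Let $W$ be an $s$-space. By Lemma~\ref{lem:obstruction}, each of the $m$ forms rejects one of the $\theta$ points of $W$. Some point of $W$ is therefore rejected at least $m/\theta$ times, and it is not in $\Red$. This proves the first assertion.

For the second, identify $V$ with $\Fq^t$. We define sets $V^k=S_0\supseteq S_1\supseteq\cdots\supseteq S_m$. If $f_i$ accepts at least $\rho|S_{i-1}|/2$ tuples of $S_{i-1}$, let $S_i$ be the set of these tuples. Otherwise call $i$ \emph{skipped} and put $S_i=S_{i-1}$. By \eqref{eq:m}, every $S_i$ has density at least $q^{-t/(4d)}$, whatever the forms are.

\begin{claim}
If fewer than $m/\theta$ indices are skipped, then $\Red$ contains a $k$-dimensional subspace of $V$.
\end{claim}
\begin{proof}
Take any $w\in S_m$. It is accepted by $f_i$ for every $i$ that is not skipped, and there is at least one such $i$. So $w$ spans a $k$-space. A point of this $k$-space can be rejected only at skipped indices, and hence lies in $\Red$.
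\end{proof}

The set $S_{i-1}$ depends only on $f_1,\ldots,f_{i-1}$. By Lemma~\ref{lem:accept}, conditional on any values of these forms, $i$ is skipped with probability at most $\exp(-\gamma_0t^d)$. Hence any given set of $\lceil m/\theta\rceil$ indices is entirely skipped with probability at most $\exp(-\gamma_0t^dm/\theta)$. There are at most $2^m$ such sets. So the probability that at least $m/\theta$ indices are skipped is at most
\[2^m\exp(-\gamma_0t^dm/\theta).\]
For $t$ large this is at most $\exp(-\gamma t^{d+1})$, with $\gamma=\beta\gamma_0/(2\theta)$.
\end{proof}

\subsection{A random form on a large set of tuples}\label{sub:lemma}
For a nonzero vector $\lambda\in\Fq^\Pi$ and a tuple $w\in(\Fq^t)^k$, define a linear functional on $\Hom_t$ by
\[L_{\lambda,w}(f)=\sum_{\pi\in\Pi}\lambda_\pi f(\pi\cdot w).\]
We first show that any large set of tuples gives many independent functionals.

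\begin{lem}\label{lem:rank}
Let $u=\lfloor t/d\rfloor$, and let $a\geq0$ be a real number with $u\geq a+d$. Let $\lambda\in\Fq^\Pi$ be nonzero, and let $S\subseteq(\Fq^t)^k$ have density at least $q^{-a}$. Then
\[\dim\spn\{L_{\lambda,w}:w\in S\}\geq(u-a-d)^d.\]
\end{lem}
\begin{proof}
We will reduce the problem to one about pure tensors. The first step is to find a nonzero moment of $\lambda$.

\begin{claim}\label{clm:moment}
There are indices $i_1,\ldots,i_d\in\{1,\ldots,k\}$, not necessarily distinct, such that
\[\mu:=\sum_{\pi\in\Pi}\lambda_\pi\,\pi_{i_1}\cdots\pi_{i_d}\neq0.\]
\end{claim}
\begin{proof}
Choose $\pi^*$ with $\lambda_{\pi^*}\neq0$. Choose a basis $\ell_1,\ldots,\ell_k$ of the linear forms on $\Fq^k$ with $\ell_1(\pi^*)=1$ and $\ell_j(\pi^*)=0$ for $j\geq2$. The form
\[g=\ell_1^{q-1}\prod_{j=2}^k\big(\ell_1^{q-1}-\ell_j^{q-1}\big)\]
has degree $k(q-1)=d$. It equals $1$ at $\pi^*$ and vanishes at every other element of $\Pi$. So $\sum_\pi\lambda_\pi g(\pi)\neq0$, and the same must hold for one of the monomials of $g$.
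\end{proof}

Choose disjoint sets of coordinates $G_1,\ldots,G_d\subseteq\{1,\ldots,t\}$, each of size $u$. For $x\in\Fq^t$, let $x^{(j)}\in\Fq^u$ be the restriction of $x$ to $G_j$. Consider the monomials $x_{e_1}\cdots x_{e_d}$ with $e_j\in G_j$. The values of $L_{\lambda,w}$ on them are the entries of the tensor
\[\Phi(w)=\sum_{\pi\in\Pi}\lambda_\pi\,(\pi\cdot w)^{(1)}\otimes\cdots\otimes(\pi\cdot w)^{(d)}.\]
Thus $\Phi(w)$ is the image of $L_{\lambda,w}$ under a fixed linear map. It suffices to bound from below the dimension of $U=\spn\{\Phi(w):w\in S\}$.

\begin{claim}\label{clm:pure}
There is a set $Y\subseteq(\Fq^u)^d$ of density at least $q^{-a}$ such that $y_1\otimes\cdots\otimes y_d\in U$ for all $(y_1,\ldots,y_d)\in Y$.
\end{claim}
\begin{proof}
Put $y_j=w_{i_j}^{(j)}$. These are $d$ disjoint groups of coordinates of $w$, because the sets $G_j$ are disjoint. By averaging, we can fix all other coordinates of $w$ so that the set $Y_0$ of those $y=(y_1,\ldots,y_d)$ for which $w\in S$ has density at least $q^{-a}$. After this, $(\pi\cdot w)^{(j)}=\pi_{i_j}y_j+b_{\pi,j}$ for some fixed vectors $b_{\pi,j}$. For $0\leq j\leq d$, define
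\[\Phi_j(y)=\sum_{\pi\in\Pi}\lambda_\pi\Big(\bigotimes_{l\leq j}\pi_{i_l}y_l\Big)\otimes\Big(\bigotimes_{l>j}(\pi_{i_l}y_l+b_{\pi,l})\Big).\]
Then $\Phi_0(Y_0)\subseteq U$, and $\Phi_d(y)=\mu\,y_1\otimes\cdots\otimes y_d$. Moreover, if the other arguments are held fixed, then
\begin{equation}\label{eq:diff}
\Phi_j(\ldots,y_j-y_j',\ldots)=\Phi_{j-1}(\ldots,y_j,\ldots)-\Phi_{j-1}(\ldots,y_j',\ldots).
\end{equation}

Suppose that $\Phi_{j-1}(Y_{j-1})\subseteq U$. Split $Y_{j-1}$ into fibers according to the values of all arguments but the $j$th. In each nonempty fiber, pick one value $y_j'$ that occurs, and subtract it from the $j$th argument of every element of the fiber. The resulting set $Y_j$ has the same size as $Y_{j-1}$, and $\Phi_j(Y_j)\subseteq U$ by \eqref{eq:diff}. Since $\mu\neq0$, we may take $Y=Y_d$.
\end{proof}

\begin{claim}\label{clm:tensor}
Let $j\geq1$ and $b\geq0$ satisfy $u\geq b+j$. If $Y\subseteq(\Fq^u)^j$ has density at least $q^{-b}$, then the tensors $y_1\otimes\cdots\otimes y_j$ with $y\in Y$ span a space of dimension at least $(u-b-j)^j$.
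\end{claim}
\begin{proof}
A subset of $\Fq^u$ of density at least $q^{-b}$ spans a space of dimension at least $u-b$. This settles the case $j=1$. For $j\geq2$, call $h\in\Fq^u$ \emph{heavy} if the set
\[Y_h=\{(y_2,\ldots,y_j):(h,y_2,\ldots,y_j)\in Y\}\]
has density at least $q^{-b}/2$. The heavy vectors have density at least $q^{-b}/2\geq q^{-b-1}$, so at least $u-b-1$ of them are linearly independent. For heavy $h$, induction with $b+1$ in place of $b$ shows that the tensors from $Y_h$ span a space $U_h$ of dimension at least $(u-b-j)^{j-1}$. For linearly independent vectors $h$, the sum of the spaces $h\otimes U_h$ is direct. Its dimension is at least $(u-b-1)(u-b-j)^{j-1}\geq(u-b-j)^j$.
\end{proof}

Claim~\ref{clm:pure}, together with Claim~\ref{clm:tensor} for $j=d$ and $b=a$, gives $\dim U\geq(u-a-d)^d$.
\end{proof}

We now turn this into a tail bound by splitting $S$ into independent blocks.

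\begin{proof}[Proof of Lemma~\ref{lem:accept}]
Let $f$ be a random form and let $\omega=e^{2\pi i/p}$. For $\lambda\in\Fp^\Pi\setminus\{0\}$, put
\[X_\lambda=\frac1{|S|}\sum_{w\in S}\omega^{\Tr L_{\lambda,w}(f)}.\]
The entries of $\lambda$ lie in $\Fp$, so $\Tr L_{\lambda,w}(f)=\sum_\pi\lambda_\pi\Tr f(\pi\cdot w)$. The indicator of the event that $f$ accepts $w$ equals
\[\rho\sum_{\lambda\in\Fp^\Pi}\omega^{\sum_\pi\lambda_\pi(\Tr f(\pi\cdot w)-1)}.\]
Hence the proportion of accepted tuples in $S$ is at least $\rho\big(1-\sum_{\lambda\neq0}|X_\lambda|\big)$. There are fewer than $1/\rho$ nonzero vectors $\lambda$. So the proportion is at least $\rho/2$ provided that $|X_\lambda|\leq\rho/2$ for all of them. Put $D=\lfloor(t/(4d))^d\rfloor$.

\begin{claim}\label{clm:bias}
For $t$ large and each $\lambda\neq0$, we have $|X_\lambda|>\rho/2$ with probability at most $(24/\rho)\exp(-\rho^2D/288)$.
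\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:rank} with $a=t/(2d)$. For $t$ large we have $u-a-d\geq t/(4d)$. So every subset of $(\Fq^t)^k$ of density at least $q^{-t/(2d)}$ contains a \emph{block}, meaning $D$ tuples $w$ whose functionals $L_{\lambda,w}$ are linearly independent. Remove blocks from $S$ one at a time until the remainder has density less than $q^{-t/(2d)}$. These blocks do not depend on $f$. For $t$ large, the remainder has at most $q^{-t/(4d)}|S|\leq\rho|S|/6$ elements.

Call a block \emph{bad} if the average of $\omega^{\Tr L_{\lambda,w}(f)}$ over it exceeds $\rho/6$ in absolute value. Within a block these terms are independent and uniformly distributed $p$th roots of unity. Apply Theorem~\ref{thm:hoeffding} to their real and imaginary parts with $\varepsilon=\rho/12$. It shows that a given block is bad with probability at most $4\exp(-\rho^2D/288)$. By Markov's inequality, the proportion of bad blocks exceeds $\rho/6$ with probability at most $(24/\rho)\exp(-\rho^2D/288)$.

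Outside this event, the remainder, the bad blocks and the other blocks each contribute at most $\rho/6$ to $|X_\lambda|$.
\end{proof}

By a union bound over $\lambda$, the conclusion of the lemma fails with probability at most $(24/\rho^2)\exp(-\rho^2D/288)$. For $t$ large this is at most $\exp(-\gamma_0t^d)$, with $\gamma_0=\rho^2(4d)^{-d}/300$.
\end{proof}

\subsection{Application to Ramsey numbers}
We keep the constant $c=\min\{\gamma/(2\ln q),\,t_0^{-d}\}$ from the proof of Theorem~\ref{THM:main}.

\begin{proof}[Proof of Corollary~\ref{COR:two}]
For $n\leq ct^d$, color the set $\Red$ of Theorem~\ref{THM:main} red and all other points blue. There is no red $s$-space. Since $s-1\geq1$, every $t$-space has a red point. Hence $R_q(s,t)>n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:multi}]
Suppose first that $t<t_0$, so that $crt^d<r$. Color each point of $\Fq^r$ by the position of its first nonzero coordinate, leaving the last color unused. Each color class misses a hyperplane and so contains no $2$-space. The Ramsey number therefore exceeds $r$.

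Now let $t\geq t_0$ and $n\leq crt^d$. Take $r$ independent voting sets $\Red_1,\ldots,\Red_r$ as in Theorem~\ref{thm:vote}. Give a point the least color $i$ for which it lies in $\Red_i$, and give it the last color if there is no such $i$. None of the first $r$ color classes contains an $s$-space. A fixed $t$-space misses all the sets $\Red_i$ with probability at most $\exp(-r\gamma t^{d+1})$, and $q^{nt}\exp(-r\gamma t^{d+1})<1$.
\end{proof}

\section{Colorings for growing $s$ or $q$}\label{sec:uniform}
When $s$ or $q$ grows, we use a single form and count its independent values exactly.

\begin{proof}[Proof of Theorem~\ref{THM:uniform}]
Write $M=M_q(t-1,d)$ and let $n<M/(pt\ln q)$. Take a random form $f\in\Hom_n$, and color a point red if $f$ accepts it. By Lemma~\ref{lem:obstruction} there is no red $s$-space.

Fix a $t$-space and identify it with $\Fq^t$. As $y$ ranges over $\Fq^{t-1}$, the vectors $(1,y)$ span distinct points, and $f(1,y)$ is a uniformly random polynomial in $y$ of degree at most $d$. The functions given by such polynomials form a space of dimension $M$. Indeed, a basis consists of the monomials of degree at most $d$ with all exponents at most $q-1$. So there are $M$ points at which the values of $f$ are independent and uniform.

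It follows that the $t$-space is blue with probability at most $(1-1/p)^M\leq e^{-M/p}$. Since $q^{nt}e^{-M/p}<1$, some $f$ gives a coloring with no blue $t$-space.
\end{proof}

We record the resulting bounds in three ranges.

\paragraph{The binary field.}
Here $M_2(t-1,s-1)=\sum_{j<s}\binom{t-1}{j}$. The usual entropy estimate for this sum gives the bounds stated after Theorem~\ref{THM:uniform}.

\paragraph{Large $s$.}
Suppose that $s\geq(t+1)/2$, so that $d\geq(t-1)(q-1)/2$. Replacing each entry $a$ by $q-1-a$ shows that $M_q(t-1,d)\geq q^{t-1}/2$. Therefore
\[R_q(s,t)\geq\frac{q^{t-1}}{2p\,t\ln q}.\]
For fixed $q$, this has the order $q^t/t$ that independent colorings give for the diagonal number $R_q(t,t)$.

\paragraph{Large fields.}
We have $M_q(t-1,q-1)=\binom{q+t-2}{t-1}\geq q^{t-1}/(t-1)!$. Therefore
\[R_q(2,t)\geq\frac{q^{t-1}}{p\,t!\,\ln q}.\]

\section{Colorings of $2$-spaces}\label{sec:lines}
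For $2$-spaces there is a counting obstruction modulo $q+1$. It allows one independent random choice for every point, and so gives an exponential bound.

\begin{proof}[Proof of Theorem~\ref{THM:lines}]
Let $n<q^{t-2}/((q+1)t\ln q)$. Give the points $P$ of $\Fq^n$ independent uniform labels $g(P)\in\Z/(q+1)\Z$. Color a $2$-space red if the labels of its points sum to $1$, and blue otherwise.

In a $3$-space, every point lies in exactly $q+1$ of the $2$-spaces. So the label sums of all these $2$-spaces add up to $0$. If they were all red, the total would be $q^2+q+1\equiv1\pmod{q+1}$. Hence there is no red $3$-space.

Now fix a $t$-space $V$ and a point $P$ of $V$. There are $(q^{t-1}-1)/(q-1)\geq q^{t-2}$ two-dimensional subspaces of $V$ through $P$, and no two of them share another point. Given $g(P)$, their label sums are independent and uniform. So they are all blue with probability at most $\exp(-q^{t-2}/(q+1))$. A union bound over the at most $q^{nt}$ choices of $V$ completes the proof.
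\end{proof}

\appendix

\section{Limits of the construction}\label{app:limit}
A larger exponent cannot come from a sharper analysis of our coloring. This follows from a standard greedy argument (see \cite{LS,CT}), which we include for completeness. It uses the theorem of Chevalley and Warning \cite[Chapter 6]{LN}: forms of positive degree over $\Fq$ have a common nonzero root if the number of variables exceeds the sum of their degrees.

\begin{prop}
Let $f_1,\ldots,f_m\in\Hom_n$. If $n\geq t+m\binom{t+d-1}{d-1}$, then the voting set of these forms misses some $t$-space.
\end{prop}
\begin{proof}
It is enough to find a $t$-space on which all the forms vanish. Suppose that $j<t$ and that we have independent vectors $v_1,\ldots,v_j$ such that each $f_i(y_1v_1+\cdots+y_jv_j)$ is the zero polynomial. Let $x$ range over a complement of their span, and expand
\[f_i(y_1v_1+\cdots+y_jv_j+zx)\]
as a polynomial in $y_1,\ldots,y_j,z$. For $1\leq l\leq d$, the coefficient of a monomial of degree $l$ in $z$ is a form of degree $l$ in $x$. For each $i$, the degrees of these forms add up to the coefficient of $T^d$ in $T(1-T)^{-j-2}$. This coefficient is $\binom{j+d}{d-1}\leq\binom{t+d-1}{d-1}$. Since $n-j>m\binom{t+d-1}{d-1}$, all these forms have a common nonzero root, which we take as $v_{j+1}$.
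\end{proof}

With $m=\lfloor\beta t\rfloor$, the coloring of Section~\ref{sec:main} therefore has a blue $t$-space once $n\geq Ct^d$, for a constant $C=C(q,s)$.

The degree cannot be raised either. The next multiple of $q-1$ is $s(q-1)$. Let $N$ be the norm form of $\F_{q^s}$ over $\Fq$, which has degree $s$ and vanishes only at the origin, and let $a\in\Fq$ have trace $1$. Then $aN^{q-1}$ has degree $s(q-1)$ and accepts every point of $\Fq^s$, so Lemma~\ref{lem:obstruction} fails in this degree.

\end{document}
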